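\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\tK}{\tilde{\mathfrak{K}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hU}{\widehat{\mathcal{U}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\BW}{B^{\mathrm{W}}}
\newcommand{\BKB}{B^{\mathrm{KB}}}
\newcommand{\ds}{\,\mathrm{d}s}

\title[The singular limit of fractional acoustic equations]{A short proof of the singular limit for nonlinear acoustic equations of fractional higher order}
\author{Claude}
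\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fractional Jordan--Moore--Gibson--Thompson equations model intense sound in media with a nonlocal heat flux. We give a short proof of Nikoli\'c's theorems on their uniform well-posedness and their convergence at the rate $\tau^a$ as the relaxation time $\tau$ vanishes. One inequality for a scalar equation with constant coefficients yields the solution. Applied to the time primitive of the error, it also yields the rate. For Westervelt nonlinearities we obtain the original statements, with the error in a stronger norm. The original existence statement for Kuznetsov--Blackstock nonlinearities is false because of a boundary obstruction. We prove a corrected version containing every case in which it is true, and extend the rate from the Blackstock to the Kuznetsov equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

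In tissue-like media, heat flux responds to a temperature gradient with both delay and memory. For sound waves of large amplitude, this leads to the fractional Jordan--Moore--Gibson--Thompson (JMGT) equations of \cite{KN22}, which have the form
\begin{equation}\label{eq:main}
\tau^a\K*(u_{tt}-c^2\Delta u)_t+u_{tt}-c^2\Delta u-\delta\Delta u_t+B(u,u)=f.
\end{equation}
Here $\tau$ is the relaxation time, $\K$ is a memory kernel, $*$ is convolution in time over $(0,t)$, and $B$ is bilinear. At $\tau=0$, the usual choices of $B$ give the Westervelt, Kuznetsov, and Blackstock equations.

The passage to $\tau=0$ is the subject of Nikoli\'c's paper \cite{N}; our references are to its arXiv text. Its main result is that small data produce solutions which are bounded uniformly in $\tau$ and lie within $O(\tau^a)$ of the limiting solution. This is stated in \cite[Theorems 4.1 and 5.1]{N} for Westervelt nonlinearities and in \cite[Theorems 6.1 and 7.1]{N} for Kuznetsov--Blackstock nonlinearities. Our aim is to simplify the proof. The four theorems below carry the same numbers and compare with the originals as follows.
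\begin{itemize}
\item Theorems~\ref{thm:W} and~\ref{thm:Wrate} give the Westervelt result under the original hypotheses. The error norm is stronger by one spatial derivative.
\item Theorem 6.1 of \cite{N} cannot be proved as stated, since Section~\ref{sec:KB} gives counterexamples to it. Theorem~\ref{thm:KB} corrects the spaces of solutions and sources, and it includes every case in which the original conclusion holds.
\item Theorem~\ref{thm:KBrate} contains the Blackstock rate of \cite{N}. It also covers the Kuznetsov nonlinearity, for which no rate is obtained there.
\end{itemize}

The proof starts from the multiplier $y=u_{tt}-c^2\Delta u$, which is the key idea of \cite{N}. We use it only with constant coefficients. The linear problem then splits into scalar equations, each estimated in one line. The estimate is uniform on the closed interval $0\le\tau\le\bar\tau$ and loses no derivatives against $B$, so a single contraction solves both \eqref{eq:main} and the limiting equation. To compare the two solutions, we observe that the \emph{time primitive} of their difference solves the linear problem with $\tau=0$. Its source is $O(\tau^a)$ up to a term that can be absorbed, and the rate follows from the estimate already proved.

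This removes most steps of the argument in \cite{N}: the linearization with variable coefficients and its Gr\"onwall estimates, the weak limit of Galerkin approximations and the compactness lemma for fractional derivatives, the adjoint problem for uniqueness, the construction of the limit by compactness, and the separate energy arguments for the rates. The Westervelt result is proved in Sections~\ref{sec:prelim}--\ref{sec:Wlim}. Apart from elementary functional analysis, we use only Sobolev embeddings, traces, and elliptic regularity.

For the Dirac kernel $\K=\delta_0$, weak convergence was shown in \cite{KN19}, and strong convergence with Westervelt nonlinearities in \cite{BCL}. Equations with two kernels are studied in \cite{KN24,M}. Several of our devices have precedents. The nonlinearity is treated wholly as a source in the mild formulation of \cite{BCL} and in Kaltenbacher's survey \cite{K26}. Both do so for $\K=\delta_0$, and the short argument in \cite[Section 3]{K26} has a constant that blows up as $\tau\searrow0$. Maximal regularity for the limiting Westervelt equation is exploited in \cite{MW}, and a Volterra formulation of the linear third-order equation in \cite{BP}. Passing to the primitive of the error is related to the classical time-integrated test function used for rates in \cite{M,N} and, for a spatial discretization, in \cite{N26}. The multiplier in Section~\ref{sec:KB} is a nonlocal version of the standard one for the third-order equation \cite{KLM}.

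Sections~\ref{sec:models} and~\ref{sec:prelim} fix the models and the assumptions. Sections~\ref{sec:W} and~\ref{sec:Wlim} treat well-posedness and the limit in the Westervelt case. Sections~\ref{sec:KB} and~\ref{sec:KBlim} do the same in the Kuznetsov--Blackstock case.

\section{The acoustic models}\label{sec:models}

Fix $c,\delta,a,T,\bar\tau>0$ and $k_1,k_2,k_3\in\R$. For $\tau\in[0,\bar\tau]$, we consider \eqref{eq:main} in $\Omega\times(0,T)$ with
\begin{equation}\label{eq:data}
u|_{\partial\Omega}=0,\qquad (u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2).
\end{equation}
The condition on $u_{tt}$ is dropped when $\tau=0$. The two nonlinearities are given by the symmetric bilinear maps
\begin{align*}
\BW(u,v)&=k_1(uv)_{tt},\\
\BKB(u,v)&=k_1(u_tv_t)_t+k_2c^2(u_t\Delta v+v_t\Delta u)+k_3(\nabla u\cdot\nabla v)_t.
\end{align*}
With $B=\BW$, the local part of \eqref{eq:main} is the Westervelt operator
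\[
((1+2k_1u)u_t)_t-c^2\Delta u-\delta\Delta u_t.
\]
With $B=\BKB$, it is
\[
(1+2k_1u_t)u_{tt}-c^2(1-2k_2u_t)\Delta u-\delta\Delta u_t+2k_3\nabla u\cdot\nabla u_t,
\]
which is the Blackstock operator for $k_1=0$ and the Kuznetsov operator for $k_2=0$. These are exactly the models of \cite{N}; see \cite{KN22} for their derivation.

\section{Preliminaries and hypotheses on the kernel}\label{sec:prelim}

Let $\Omega\subset\R^d$, $d\le3$, be a bounded domain that is convex or of class $C^{1,1}$. In Sections~\ref{sec:KB} and~\ref{sec:KBlim}, it is of class $C^{2,1}$.

\subsection*{Notation}
We put $\eps=\tau^a$, abbreviate $L^p(0,T;X)$ to $L^p(X)$, and write $1*v=\int_0^tv\ds$. Constants, including those hidden in $\lesssim$, may depend on $\Omega$, $\K$, and the fixed parameters, but never on $\tau$.

Let $A=-\Delta$ be the Dirichlet Laplacian, with eigenvalues $\lambda_j>0$ and an $L^2$-orthonormal basis of eigenfunctions $\phi_j$. Let $V_s$ be the space with norm $(\sum_j\lambda_j^s\langle v,\phi_j\rangle^2)^{1/2}$. By elliptic regularity \cite[Chs.\ 2 and 3]{G},
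\[
V_{-1}=H^{-1},\qquad V_0=L^2,\qquad V_1=H^1_0,\qquad V_2=H^2\cap H^1_0,
\]
with equivalent norms. On a $C^{2,1}$ domain, moreover, $\|v\|_{H^3}\lesssim\|Av\|_{H^1}$ whenever $v\in V_2$ and $Av\in H^1$, and hence $V_3=\{v\in H^3: v=\Delta v=0\text{ on }\partial\Omega\}$. We freely use $H^1\hookrightarrow L^4$ and $H^2\hookrightarrow L^\infty$. The solution spaces $\U^{\mathrm W}$ and $\U^{\mathrm{KB}}$ of \cite{N} are the cases $s=0$ and $s=1$ of
\[
\U_s=L^\infty(V_{s+2})\cap W^{1,\infty}(V_{s+1})\cap H^2(V_s).
\]

\subsection*{Hypotheses on the kernel}
We keep the standing assumptions of \cite[Section 3]{N}:
\begin{itemize}
\item[$(\mathcal A_1)$] $\K=\delta_0$ or $\K\in L^1(0,T)$;
\item[$(\mathcal A_2)$] $\K*\tK=1$ for some $\tK\in L^2(0,T)$;
\item[$(\mathcal A_3)$] $\int_0^T(\K*y')\,y\ds\ge-C_\K\,y(0)^2$ for some $C_\K>0$ and all $y\in C^1[0,T]$.
\end{itemize}
In \cite{N}, the last inequality is required for a larger class of $y$. Examples are $\delta_0$ and $t^{-\alpha}/\Gamma(1-\alpha)$ with $1/2<\alpha<1$. We use $(\mathcal A_3)$ in the form
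\begin{equation}\label{eq:coercive}
\int_0^t g\,(\eta+\tK*g)\ds\ge-C_\K\eta^2
\qquad\text{for } g\in L^2(0,T),\ \eta\in\R,\ t\in[0,T].
\end{equation}
For $t=T$ and $g\in C_c^\infty(0,T)$, this is $(\mathcal A_3)$ with $y=\eta+\tK*g$, since $\K*y'=1*g'=g$. It extends to $g\in L^2(0,T)$ by density, and to $t<T$ by setting $g=0$ on $(t,T)$.

\subsection*{Volterra equations}
We recall a standard fact \cite[Ch.\ 2]{GLS}. If $|k|\le k_0\in L^1(0,T)$, then
\begin{equation}\label{eq:volterra}
v+k*v=h\iff v=h+\rho*h,\qquad\text{where }\|\rho\|_{L^1(0,T)}\le C(k_0,T).
\end{equation}
Indeed, choose $\gamma>0$ with $\int_0^Te^{-\gamma s}k_0\ds\le\frac12$. The series $\rho=\sum_{n\ge1}(-k)^{*n}$ then converges in $L^1$ with weight $e^{-\gamma s}$, and $\|\rho\|_{L^1}\le e^{\gamma T}$.

\subsection*{Solutions}
Consider \eqref{eq:main}, \eqref{eq:data} with $B=0$ and source $F\in L^2(L^2)$. Write
\[
y=u_{tt}+c^2Au,\qquad y_0=u_2+c^2Au_0.
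\]
A solution of this \emph{linear problem} is a function $u\in\U_0$ with $(u,u_t)|_{t=0}=(u_0,u_1)$ and
\begin{equation}\label{eq:integrated}
\eps\,\K*(y-y_0)+1*(y+\delta Au_t-F)=0\quad\text{in }L^2(V_{-1}).
\end{equation}
For $\eps>0$, this is equivalent to
\begin{equation}\label{eq:resolved}
y=y_0+\tK*g,\qquad\text{where }\ \eps g=F-y-\delta Au_t\in L^2(V_{-1}).
\end{equation}
To see this, convolve \eqref{eq:integrated} with $\tK$ and differentiate; conversely, convolve \eqref{eq:resolved} with $\K$. As $\tK\in L^2$, the function $\tK*g$ is continuous in $V_{-1}$ and vanishes at $t=0$. Thus $u_{tt}(0)=u_2$, and $\K*y_t:=(\K*(y-y(0)))_t$ equals $g$. Our solutions are therefore precisely the weak solutions of \cite{N}, which attain all three initial values and satisfy the equation in $L^2(H^{-1})$. For the nonlinear problem, we take $F=f-B(u,u)$.

\section{Uniform estimates in the Westervelt case}\label{sec:W}

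We begin with the linear problem. Only $s=0$ is needed for Westervelt nonlinearities.

\begin{proposition}\label{prop:linear}
Let $s\in\{0,1\}$ and $\tau\in[0,\bar\tau]$. For $(u_0,u_1,u_2)\in V_{s+2}\times V_{s+1}\times V_s$ and $F\in L^2(V_s)$, the linear problem has a unique solution, and
\[
\|u\|_{\U_s}^2\lesssim\|u_0\|_{V_{s+2}}^2+\|u_1\|_{V_{s+1}}^2+\tau^a\|u_2\|_{V_s}^2+\|F\|_{L^2(V_s)}^2.
\]
\end{proposition}

\begin{proof}
Equation \eqref{eq:integrated} decouples in the basis $\{\phi_j\}$. Fix $j$, let $\lambda=\lambda_j$ and $\omega=c\sqrt\lambda$, and denote the $j$th coefficient of each function by the same letter as the function. Every $y\in L^2(0,T)$ determines exactly one $u\in H^2(0,T)$ with $u''+\omega^2u=y$ and initial values $u_0,u_1$, and
\[
u'=u_1\cos\omega t-\omega u_0\sin\omega t+\cos(\omega\,\cdot)*y.
\]
Insert this into \eqref{eq:resolved}, or into $y+\delta\lambda u'=F$ if $\eps=0$. We get an equation $y+k*y=h$ with $k\in L^1$ and $h\in L^2$, which has a unique solution by \eqref{eq:volterra}.

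Now multiply $\eps g+y+\delta\lambda u'=F$ by $2y=2(u''+c^2\lambda u)$ and integrate; the first term is absent if $\eps=0$. By \eqref{eq:coercive} and $2Fy\le F^2+y^2$,
\[
\int_0^ty^2\ds+\delta\Big[\lambda(u')^2+c^2\lambda^2u^2\Big]_0^t\le2\eps C_\K y_0^2+\int_0^tF^2\ds.
\]
Since $u''=y-c^2\lambda u$, it follows, uniformly in $j$, that
\[
\lambda^2\|u\|_{L^\infty}^2+\lambda\|u'\|_{L^\infty}^2+\|u''\|_{L^2}^2
\lesssim\lambda^2u_0^2+\lambda u_1^2+\eps u_2^2+\|F\|_{L^2}^2.
\]
Multiply by $\lambda^s$ and sum over $j$. The eigenfunction series converges in $\U_s$ to a solution with the stated bound. The solution is unique because its coefficients are.
\end{proof}

We write $S_\tau F$ for the solution with source $F$ and zero initial data.

\begin{theorem}[Uniform well-posedness, Westervelt case]\label{thm:W}
Let $B=\BW$. For every sufficiently small $R>0$ there is $r>0$, both independent of $\tau\in[0,\bar\tau]$, with the following property. If $(u_0,u_1,u_2)\in V_2\times V_1\times V_0$ and $f\in L^2(L^2)$ satisfy
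\[
\|u_0\|_{H^2}^2+\|u_1\|_{H^1}^2+\bar\tau^a\|u_2\|_{L^2}^2+\|f\|_{L^2(L^2)}^2\le r^2,
\]
then \eqref{eq:main}, \eqref{eq:data} has exactly one solution with $\|u\|_{\U_0}\le R$. It satisfies
\[
\|u\|_{\U_0}^2\lesssim\|u_0\|_{H^2}^2+\|u_1\|_{H^1}^2+\tau^a\|u_2\|_{L^2}^2+\|f\|_{L^2(L^2)}^2.
\]
\end{theorem}

\begin{proof}
The norm $\|\cdot\|=\|\cdot\|_{\U_0}$ controls $u$ in $L^\infty(L^\infty)$, $u_t$ in $L^\infty(L^4)$, and $u_{tt}$ in $L^2(L^2)$. Hence $B(u,v)=k_1(u_{tt}v+2u_tv_t+uv_{tt})$ is bounded from $\U_0\times\U_0$ to $L^2(L^2)$. By Proposition~\ref{prop:linear},
\begin{equation}\label{eq:bilinear}
\|S_\tau B(u,v)\|\le C_1\|u\|\,\|v\|.
\end{equation}
Let $\ell$ solve the linear problem with the given initial data and source $f$. The solutions we seek are the fixed points of $\mathcal Tu=\ell-S_\tau B(u,u)$. Take $R\le1/(4C_1)$, and take $r$ so small that Proposition~\ref{prop:linear} gives $\|\ell\|\le R/2$. On the closed ball of radius $R$,
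\[
\|\mathcal Tu\|\le\|\ell\|+\tfrac14\|u\|\le R,\qquad
\|\mathcal Tu-\mathcal Tv\|=\|S_\tau B(u+v,u-v)\|\le\tfrac12\|u-v\|.
\]
So $\mathcal T$ has exactly one fixed point in the ball, and it satisfies $\|u\|\le\frac43\|\ell\|$.
\end{proof}

The square on the left of the final bound is missing in \cite[Theorem 4.1]{N}, but present in its proof. Note also that $1+2k_1u\ge\frac12$ for small $R$, although we did not need this.

\section{Limiting behavior in the Westervelt case}\label{sec:Wlim}

Theorem~\ref{thm:W} includes $\tau=0$, so the limiting solution is already at hand. We measure the error in the norm
\[
\|e\|_\Z=\|e_t\|_{L^2(L^2)}+\|e\|_{L^\infty(H^1)}+\|e\|_{L^2(H^2)}.
\]
It is finite on $\U_0$ and dominates the $L^\infty(L^2)\cap L^2(H^1)$ norm used in \cite[Theorem 5.1]{N}.

\begin{theorem}[Convergence rate, Westervelt case]\label{thm:Wrate}
In the setting of Theorem~\ref{thm:W}, with $R$ sufficiently small, let $u_0,u_1,f$ be independent of $\tau$; the datum $u_2$ may depend on $\tau$. Let $u^\tau$ be the solution for $\tau\in(0,\bar\tau]$, and $u$ the solution for $\tau=0$. Then
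\[
\|u^\tau-u\|_\Z\le C\tau^a,
\]
with $C$ independent of $\tau$.
\end{theorem}

\begin{proof}
Put $e=u^\tau-u$, $v=u^\tau+u$, and $w=1*e\in\U_0$. Subtract the identities \eqref{eq:integrated} for $u^\tau$ and $u$. Since $e(0)=e_t(0)=0$, we obtain
\begin{equation}\label{eq:primitive}
w_{tt}+c^2Aw+\delta Aw_t=G:=-\eps\,\K*(y^\tau-y_0^\tau)-1*B(v,e).
\end{equation}
Thus $w=S_0G$. Proposition~\ref{prop:linear} bounds $e_t=w_{tt}$ and $Aw$ in $L^2(L^2)$, and $e=w_t$ in $L^\infty(H^1)$, by a multiple of $\|G\|_{L^2(L^2)}$. Equation \eqref{eq:primitive} then gives the same bound for $Ae=Aw_t$ in $L^2(L^2)$. Moreover, $y^\tau-y_0^\tau$ is uniformly bounded in $L^2(L^2)$, and convolution with $\K$ is bounded on this space. Hence
\begin{equation}\label{eq:error}
\|e\|_\Z\lesssim\|G\|_{L^2(L^2)}\lesssim\eps+\|1*B(v,e)\|_{L^2(L^2)}.
\end{equation}
Finally, $1*\BW(v,e)=k_1(ve_t+v_te)$, so
\[
\|1*\BW(v,e)\|_{L^2(L^2)}
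\lesssim\|v\|_{L^\infty(L^\infty)}\|e_t\|_{L^2(L^2)}+\|v_t\|_{L^\infty(L^4)}\|e\|_{L^2(L^4)}
\lesssim R\|e\|_\Z.
\]
For small $R$, this term is absorbed by the left side of \eqref{eq:error}.
\end{proof}

Being bounded in $\U_0$, the whole family also converges to $u$ weakly-$*$ in that space. The limiting equation itself shows that $u_t\in L^2(V_2)$.

\section{Uniform estimates in the Kuznetsov--Blackstock case}\label{sec:KB}

From now on, $B=\BKB$ and $(u_0,u_1,u_2)\in V_3\times V_2\times V_1$. We use the spaces
\begin{gather*}
\hU=L^\infty(H^3)\cap W^{1,\infty}(V_2)\cap H^2(V_1),\\
\W=L^2(H^1)\cap H^1(L^2),\qquad \Y=L^2(V_1)+\W\subset L^2(H^1),
\end{gather*}
where $\|F\|_\Y=\inf\{\|F_1\|_{L^2(V_1)}+\|F_2\|_\W:F=F_1+F_2\}$. The space $\U_1$ is the closed subspace of $\hU$ defined by $\Delta u|_{\partial\Omega}=0$, and we give it the equivalent norm of $\hU$.

Recall that $\|vw\|_{H^1}\lesssim\|v\|_{H^2}\|w\|_{H^1}$, and that $vw$ has zero trace if $v$ does. For $u,v\in\hU$, this bounds the $k_1$ and $k_2$ terms of $B(u,v)$ in $L^2(V_1)$, since each product contains a factor $u_t$ or $v_t$ in $L^\infty(V_2)$. It also bounds $\nabla u\cdot\nabla v_t$ in $L^2(H^1)$. The time derivative $\nabla u_t\cdot\nabla v_t+\nabla u\cdot\nabla v_{tt}$ is bounded in $L^2(L^2)$, since $\nabla u_t,\nabla v_t\in L^\infty(L^4)$ and $\nabla u\in L^\infty(L^\infty)$. So the $k_3$ term is bounded in $\W$, and
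\begin{equation}\label{eq:BKB}
\|B(u,v)\|_\Y\lesssim\|u\|_{\hU}\|v\|_{\hU}.
\end{equation}

Theorem 6.1 of \cite{N} asserts that a solution in $\U_1$ exists for all small initial data and all small $f\in L^2(H^1)$. The next lemma shows why this must be modified.

\begin{lemma}\label{lem:trace}
If $f\in L^2(H^1)$ and $u\in\U_1$ solves \eqref{eq:main}, \eqref{eq:data}, then $f-B(u,u)\in L^2(V_1)$. In particular, $f\in\Y$ and
\begin{equation}\label{eq:trace}
f=2k_3\nabla u\cdot\nabla u_t\quad\text{on }\partial\Omega\times(0,T).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:BKB}, $F=f-B(u,u)$ lies in $L^2(H^1)$. The functions $y$, $y_0$, and $1*Au_t=A(u-u_0)$ lie in $L^2(V_1)$. By \eqref{eq:integrated}, the trace of $1*F$ vanishes, and hence so does that of $F$.
\end{proof}

Condition \eqref{eq:trace} fails for arbitrarily small smooth data, for every $\tau$. If $k_3=0$, take $f$ to be a nonzero constant. If $k_3\ne0$, take $\Omega=(0,\pi)$, $f=0$, $u_2=0$, and $u_0=u_1=\eta\sin x$ with $\eta\ne0$. For a solution in $\U_1$, both $u_x$ and $u_{xt}$ belong to $L^\infty(H^1)\cap H^1(L^2)\subset C([0,\pi]\times[0,T])$. Their product equals $\eta^2$ at $x=t=0$, which contradicts \eqref{eq:trace}. The step that fails in \cite[Section 6]{N} is the bound $\|\partial y/\partial n\|_{H^{-1/2}(\partial\Omega)}\lesssim\|y\|_{H^1}$, which is false without control of $\Delta y$.

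We therefore take sources in $\Y$ and seek solutions in $\hU$. This requires one more linear estimate, in which we integrate by parts in time instead of space.

\begin{proposition}\label{prop:W}
For $G\in\W$ and $\tau\in[0,\bar\tau]$, we have $\|S_\tau G\|_{\hU}\lesssim\|G\|_\W$.
\end{proposition}

\begin{proof}
Let $u=S_\tau G$, $m=u_t+\eps\K*u_{tt}$, and $p=\delta u_t+c^2(1*m)$. As the initial data vanish, \eqref{eq:integrated} reads
\begin{equation}\label{eq:mp}
m+A(1*p)=1*G.
\end{equation}
Pass to the $j$th coefficients as before. Then $m,p\in H^1(0,T)$ vanish at $t=0$, and
\[
m'+\lambda p=G,\qquad p'=\delta u''+c^2m.
\]
We have $\int_0^tm'u''\ds\ge\int_0^t(u'')^2\ds$. This is clear for $\eps=0$. Otherwise $g=(m'-u'')/\eps$ satisfies $1*g=\K*u''$, so $u''=\tK*g$ and \eqref{eq:coercive} applies with $\eta=0$. Multiplying $m'+\lambda p=G$ by $\lambda p'$ and integrating therefore gives
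\begin{align*}
\delta\lambda\int_0^t(u'')^2\ds+\frac{c^2}{2}\lambda m(t)^2+\frac12\lambda^2p(t)^2
&\le\lambda G(t)p(t)-\lambda\int_0^tG'p\ds\\
&\lesssim\|G\|_{H^1(0,T)}\,\lambda\|p\|_{L^\infty}.
\end{align*}
Taking the supremum in $t$ shows that $\lambda\|p\|_{L^\infty}\lesssim\|G\|_{H^1(0,T)}$. Summing over $j$, we find
\[
\|u_{tt}\|_{L^2(V_1)}+\|m\|_{L^\infty(V_1)}+\|p\|_{L^\infty(V_2)}\lesssim\|G\|_{H^1(L^2)}.
\]
By \eqref{eq:mp} and elliptic regularity, we also have $\|1*p\|_{L^\infty(H^3)}\lesssim\|G\|_\W$.

It remains to recover $u$ from $p$. We have $p=Pu_t$ and $1*p=Pu$, where
\[
Pv=\delta v+c^2(1+\eps\K)*v.
\]
If $\K\in L^1$, divide $P$ by $\delta$ and use \eqref{eq:volterra} with $k_0=c^2(1+\bar\tau^a|\K|)/\delta$. If $\K=\delta_0$, divide by $\delta+c^2\eps$ and use $k_0=c^2/\delta$. In both cases, $P^{-1}$ is bounded on $L^\infty(V_2)$ and on $L^\infty(H^3)$, uniformly in $\tau$. This gives the required bounds on $u_t$ and $u$.
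\end{proof}

\begin{theorem}[Uniform well-posedness, Kuznetsov--Blackstock case]\label{thm:KB}
Let $B=\BKB$. For every sufficiently small $R>0$ there is $r>0$, both independent of $\tau\in[0,\bar\tau]$, with the following property. If $(u_0,u_1,u_2)\in V_3\times V_2\times V_1$ and $f\in\Y$ satisfy
\[
\|u_0\|_{H^3}^2+\|u_1\|_{H^2}^2+\bar\tau^a\|u_2\|_{H^1}^2+\|f\|_\Y^2\le r^2,
\]
then \eqref{eq:main}, \eqref{eq:data} has exactly one solution with $\|u\|_{\hU}\le R$. It satisfies
\[
\|u\|_{\hU}^2\lesssim\|u_0\|_{H^3}^2+\|u_1\|_{H^2}^2+\tau^a\|u_2\|_{H^1}^2+\|f\|_\Y^2.
\]
This solution belongs to $\U_1$ if and only if \eqref{eq:trace} holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:linear} with $s=1$ and Proposition~\ref{prop:W}, the operators $S_\tau:\Y\to\hU$ are uniformly bounded, and the linear solution $\ell$ obeys the stated estimate. By \eqref{eq:BKB}, inequality \eqref{eq:bilinear} holds in the norm of $\hU$. The contraction argument of Theorem~\ref{thm:W} now applies unchanged. If \eqref{eq:trace} holds, then $f-B(u,u)\in L^2(V_1)$, so $u\in\U_1$ by Proposition~\ref{prop:linear}. The converse is Lemma~\ref{lem:trace}.
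\end{proof}

\begin{remark}[Every valid case of the original statement is covered]\label{rem:covered}
Suppose that the data are small in the sense of \cite{N}, that is,
\[
\|u_0\|_{H^3}^2+\|u_1\|_{H^2}^2+\bar\tau^a\|u_2\|_{H^1}^2+\|f\|_{L^2(H^1)}^2\le r_0^2\le1,
\]
and that a solution $u\in\U_1$ of norm at most $R$ exists. By Lemma~\ref{lem:trace}, Proposition~\ref{prop:linear} applies with $s=1$ and $F=f-B(u,u)$. It gives
\[
\|u\|_{\U_1}^2\lesssim\|u_0\|_{H^3}^2+\|u_1\|_{H^2}^2+\tau^a\|u_2\|_{H^1}^2+\|f\|_{L^2(H^1)}^2+R^2\|u\|_{\U_1}^2.
\]
Absorbing the last term yields the estimate of \cite[Theorem 6.1]{N}. Furthermore,
\[
\|f\|_\Y\le\|F\|_{L^2(V_1)}+\|B(u,u)\|_\Y\lesssim\|f\|_{L^2(H^1)}+\|u\|_{\U_1}^2\lesssim r_0.
\]
So for $r_0$ small, independently of $\tau$, Theorem~\ref{thm:KB} applies to these data, and $u$ is the unique solution it provides.
\end{remark}

\section{Limiting behavior in the Kuznetsov--Blackstock case}\label{sec:KBlim}

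The derivation of \eqref{eq:error} did not use the form of $B$, so only the primitive of the nonlinearity remains to be estimated. The Kuznetsov term, which forces $k_1=0$ in \cite[Theorem 7.1]{N}, causes no difficulty here because it is a time derivative.

\begin{theorem}[Convergence rate, Kuznetsov--Blackstock case]\label{thm:KBrate}
In the setting of Theorem~\ref{thm:KB}, with any $k_1,k_2,k_3\in\R$ and $R$ sufficiently small, let $u_0,u_1,f$ be independent of $\tau$; the datum $u_2$ may depend on $\tau$. Let $u^\tau$ be the solution for $\tau\in(0,\bar\tau]$, and $u$ the solution for $\tau=0$. Then
\[
\|u^\tau_t-u_t\|_{L^2(L^2)}+\|u^\tau-u\|_{L^\infty(H^1)}+\|u^\tau-u\|_{L^2(H^2)}\le C\tau^a,
\]
with $C$ independent of $\tau$.
\end{theorem}

\begin{proof}
Since $\hU\hookrightarrow\U_0$, estimate \eqref{eq:error} holds for $e=u^\tau-u$ and $v=u^\tau+u$. Integrating $e_t\Delta v$ by parts in time, we obtain
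\[
1*\BKB(v,e)=k_1v_te_t+k_3\nabla v\cdot\nabla e
+k_2c^2\big\{e\Delta v+1*(v_t\Delta e-e\Delta v_t)\big\}.
\]
The functions $v_t\in L^\infty(L^\infty)$, $\nabla v\in L^\infty(L^4)$, and $\Delta v,\Delta v_t\in L^\infty(L^2)$ have norms $\lesssim R$. The functions $e_t,\Delta e\in L^2(L^2)$, $\nabla e\in L^2(L^4)$, and $e\in L^2(L^\infty)$ have norms $\lesssim\|e\|_\Z$. By H\"older's inequality,
\[
\|1*\BKB(v,e)\|_{L^2(L^2)}\lesssim R\|e\|_\Z,
\]
and for small $R$ this is absorbed in \eqref{eq:error}.
\end{proof}

By Remark~\ref{rem:covered}, the theorem applies to every family of small solutions in $\U_1$ whose data satisfy the hypotheses of \cite{N}. Taking $k_1=0$ therefore gives \cite[Theorem 7.1]{N}.

\begin{thebibliography}{99}

\bibitem{BCL}
M.~Bongarti, S.~Charoenphon, and I.~Lasiecka, \emph{Vanishing relaxation time dynamics of the Jordan--Moore--Gibson--Thompson equation arising in nonlinear acoustics}, J. Evol. Equ. 21 (2021), 3553--3584.

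\bibitem{BP}
F.~Bucci and L.~Pandolfi, \emph{On the regularity of solutions to the Moore--Gibson--Thompson equation: a perspective via wave equations with memory}, J. Evol. Equ. 20 (2020), 837--867.

\bibitem{GLS}
G.~Gripenberg, S.-O.~Londen, and O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{G}
P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{K26}
B.~Kaltenbacher, \emph{On the Jordan--Moore--Gibson--Thompson equation of nonlinear acoustics}, arXiv:2604.06340 (2026).

\bibitem{KLM}
B.~Kaltenbacher, I.~Lasiecka, and R.~Marchand, \emph{Wellposedness and exponential decay rates for the Moore--Gibson--Thompson equation arising in high intensity ultrasound}, Control Cybernet. 40 (2011), 971--988.

\bibitem{KN19}
B.~Kaltenbacher and V.~Nikoli\'c, \emph{The Jordan--Moore--Gibson--Thompson equation: well-posedness with quadratic gradient nonlinearity and singular limit for vanishing relaxation time}, Math. Models Methods Appl. Sci. 29 (2019), 2523--2556.

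\bibitem{KN22}
B.~Kaltenbacher and V.~Nikoli\'c, \emph{Time-fractional Moore--Gibson--Thompson equations}, Math. Models Methods Appl. Sci. 32 (2022), 965--1013.

\bibitem{KN24}
B.~Kaltenbacher and V.~Nikoli\'c, \emph{The vanishing relaxation time behavior of multi-term nonlocal Jordan--Moore--Gibson--Thompson equations}, Nonlinear Anal. Real World Appl. 76 (2024), 103991.

\bibitem{M}
M.~Meliani, \emph{A unified analysis framework for generalized fractional Moore--Gibson--Thompson equations: well-posedness and singular limits}, Fract. Calc. Appl. Anal. (2023), doi:10.1007/s13540-023-00203-x.

\bibitem{MW}
S.~Meyer and M.~Wilke, \emph{Optimal regularity and long-time behavior of solutions for the Westervelt equation}, Appl. Math. Optim. 64 (2011), 257--271.

\bibitem{N}
V.~Nikoli\'c, \emph{Nonlinear acoustic equations of fractional higher order at the singular limit}, NoDEA Nonlinear Differential Equations Appl. 31 (2024); arXiv:2302.05112.

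\bibitem{N26}
V.~Nikoli\'c, \emph{Discontinuous Galerkin approximations of the Jordan--Moore--Gibson--Thompson equation in the vanishing relaxation limit}, arXiv:2606.14655 (2026).

\end{thebibliography}

\end{document}
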